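\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\OO}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\Co}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\db}{\bar\partial}
\newcommand{\ph}{\varphi}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Langevin dynamics of the planar Coulomb gas]{Langevin dynamics of the planar Coulomb gas: convergence rates independent of the number of particles}
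\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider second-order Langevin dynamics with friction $\gamma$ for $N$ particles in the plane, with logarithmic repulsion and quadratic confinement. The inverse temperature $\beta$ is fixed and there is no mean-field scaling. For $0<\beta\le2$, a range that includes the Ginibre ensemble, we prove that symmetric observables converge in $L^2$ at a rate of order $\min(\gamma,1/\gamma)$, independently of $N$. The proof combines a sharp Poincar\'e inequality with an $H^2$ estimate for the overdamped generator. The latter holds uniformly in $N$ for every $\beta>0$, although the Hessian of the potential is unbounded below.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the speed at which Langevin dynamics reaches equilibrium when the interaction is singular and the number $N$ of particles is large. We treat the planar Coulomb gas at a fixed temperature, with no factor $1/N$ in front of the interaction. The cloud then has radius of order $\sqrt N$ and density of order one, so near-collisions and long-range effects both persist as $N\to\infty$. Our main result is that for $\beta\le2$ the relaxation time of the unlabelled system does not grow with $N$.

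For fixed $N$, singular potentials are well understood. They fall outside Villani's theory \cite{Vil}, but ergodicity was proved by Conrad and Grothaus \cite{CG} and geometric ergodicity by Herzog and Mattingly \cite{HM}. Lu and Mattingly \cite{LM} extended the latter to Coulomb forces. Baudoin, Gordina and Herzog \cite{BGH} addressed the dependence on $N$. For inverse-power interactions they obtained a rate of at least $c/(\rho\vee N^p)$, where $\rho$ is a local Poincar\'e constant whose growth in $N$ was left open. Camrud, Herzog, Stoltz and Gordina \cite{CHSG} then proved convergence in unweighted $L^2$. None of these rates is uniform in $N$. The dimension-free estimates of Cao, Lu and Wang \cite{CLW} and of Fan, Li and Lu \cite{FLL} require a lower bound on the Hessian. Those of Guillin, Liu, Wu and Zhang \cite{GLWZ} concern smooth mean-field interactions.

More is known about the overdamped dynamics. For the planar gas, its study was begun by Bolley, Chafa\"i and Fontbona \cite{BCF}, who proved a Poincar\'e inequality for each $N$. On the line, uniform inequalities follow from convexity \cite{CL}. In dimension two and higher they were recently established for mean-field Coulomb gases, in which the interaction weakens with $N$, by Rosenzweig \cite{Ros}, Becker and Menegaki \cite{BM}, and Guillin, Liu, Nectoux and Wu \cite{GLNW}. At fixed temperature, the closest earlier result is Suzuki's determination of the spectral gap on symmetric functions at the determinantal point $\beta=2$ \cite{Suz}; see also Chafa\"i \cite{Cha}.

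Our proof has two parts. The first, which is short, extends the sharp Poincar\'e inequality from $\beta=2$ to all $\beta\le2$. The second passes from the overdamped to the kinetic dynamics with no loss in $N$. By the method of Dolbeault, Mouhot and Schmeiser \cite{DMS}, this requires an $L^2$ bound on the Hessian of a function in terms of the overdamped generator. The logarithmic singularity is critical for such a bound, so it cannot be treated as a perturbation. We use instead a complex form of Bochner's identity. It shows that, up to controlled errors, the gradient of the function is locally a complex multiple of the force. The multiple then solves a Cauchy--Riemann equation in each particle separately.

Section~\ref{s:main} contains the setting and the results. Section~\ref{s:red} proves the Poincar\'e inequality and reduces the remaining statements to the $H^2$ estimate. The complex Bochner identity is derived in Section~\ref{s:boch}, and the $H^2$ estimate in Section~\ref{s:H2}. Three technical lemmas are proved in the Appendix.

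\section{Mathematical setting, main results and examples}\label{s:main}

\subsection{Setting and notation}
We identify $\RR^2$ with $\CC$ and write $z_{kl}=z_k-z_l$. Fix $N\ge2$ and $\beta,\gamma>0$. On the set $\OO\subset\CC^N$ of configurations without collisions, let
\[
U(z)=\sum_k|z_k|^2+\sum_{k<l}V(z_{kl})+\text{const},\qquad V(x)=-\beta\log|x|,
\]
where the constant makes $\nu=e^{-U}dz$ a probability measure. We study the equation
\begin{equation}\label{e:sde}
dz=v\,dt,\qquad dv=-\gamma v\,dt-\nabla U(z)\,dt+\sqrt{2\gamma}\,dB .
\end{equation}
Its semigroup is denoted by $P_t$. Its invariant measure $\mu$ is the product of $\nu$ and the standard Gaussian law on $\RR^{2N}$.

A function is \emph{symmetric} if it is invariant under permutations of the particles. Let $\Co$ be the space of real symmetric functions in $C_c^\infty(\CC^N)$; these need not vanish at collisions. The overdamped generator is $-\K$, where
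\[
\K=\sum_k\K_k,\qquad \K_k=-\Delta_k+\nabla_kU\cdot\nabla_k .
\]
The norm $\|\cdot\|$ is that of $L^2(\nu)$ or $L^2(\mu)$, and matrices carry the Hilbert--Schmidt norm. Constants, including those implied by $\lesssim$ and $O(\cdot)$, depend only on $\beta$ and on any parameters shown as subscripts.

\begin{definition}
Let $\lambda_N=\inf_{u\in\Co,\,u\ne0}\|\nabla u\|^2/\Var_\nu(u)$. Let $\sigma_N(\gamma)$ be the largest $\sigma$ such that $\|P_tf\|\le2e^{-\sigma t}\|f\|$ for all $t\ge0$ and all symmetric $f\in L^2(\mu)$ of mean zero.
\end{definition}

\subsection{Explanation of the setting}
The energy $H=|v|^2/2+U$ is proper on $\OO\times\RR^{2N}$, and the generator satisfies $LH\le2N\gamma$. Hence \eqref{e:sde} has global solutions that never collide. We use three standard facts (see \cite{CG,LM}): $\mu$ is invariant, $P_tf$ is smooth for $t>0$ and bounded $f$, and the adjoint of $P_t$ in $L^2(\mu)$ is obtained by reversing the velocities.

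Near a collision, $|\nabla^2U|$ behaves like $|\nabla U|^2/\beta$. The growth condition of \cite{BGH} therefore requires $\beta\gtrsim N$, and it fails in our regime.

The restriction to symmetric observables is necessary, because a tagged particle has to cross the cloud. Indeed, integration by parts gives $\int|z_1|^2d\nu=1+\beta(N-1)/4$. The argument for the upper bound in Theorem~\ref{t:equiv} then shows that the rate for labelled observables is $O(1/(\gamma N))$.

\subsection{The main results}

\begin{theorem}\label{t:main}
Let $0<\beta\le2$. There is $c=c(\beta)>0$ such that for all $N\ge2$, $\gamma>0$, $t\ge0$ and all symmetric $f\in L^2(\mu)$,
\[
\|P_tf-\mu(f)\|\le2\exp\big(-c\min(\gamma,1/\gamma)\,t\big)\,\|f-\mu(f)\| .
\]
\end{theorem}

The order of the rate is optimal, since $\sum_kz_k$ is a damped harmonic oscillator. Theorem~\ref{t:main} follows at once from the next two results.

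\begin{theorem}\label{t:PI}
If $0<\beta\le2$, then $\lambda_N=2$ for every $N$.
\end{theorem}

\begin{theorem}\label{t:equiv}
For every $\beta>0$ there is $c=c(\beta)>0$ such that for all $N$ and $\gamma$,
\[
\frac{c\,\gamma}{1+\gamma^2}\,\lambda_N\le\sigma_N(\gamma)\le\frac3\gamma\,\lambda_N .
\]
\end{theorem}

Thus, at every temperature and for fixed friction, the kinetic rate is comparable to the overdamped spectral gap, with no power of $N$ in between. The estimate behind Theorem~\ref{t:equiv} is the following.

\begin{theorem}\label{t:H2}
For every $\beta>0$ there is $C=C(\beta)$ such that for all $N$ and all $u\in\Co$,
\[
\|\nabla^2u\|^2\le C\big(\|\K u\|^2+\|\nabla u\|^2\big).
\]
\end{theorem}

\begin{example}
Consider the potential $A\sum|x_k|^2-B\sum_{k<l}\log|x_k-x_l|$ at temperature $T\ge B/2$. Rescaling space by $\sqrt{T/A}$ and time by $1/\sqrt A$ gives \eqref{e:sde} with $\beta=B/T$. The rate is therefore at least $c(B/T)\min(\gamma,A/\gamma)$, for all $N$ and $A$.
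\end{example}

\begin{example}
For $\beta=2$, the measure $\nu$ is the eigenvalue law of a complex Ginibre matrix. By duality, Theorem~\ref{t:main} shows that from any exchangeable initial law, the $\chi^2$-divergence with respect to $\mu$ decays at a rate independent of the size of the matrix.
\end{example}

\begin{remark}
We do not know how $\lambda_N$ behaves for $\beta>2$. The proofs use the complex structure of the plane, so they do not cover three dimensions or Lennard-Jones forces. We have not tracked the value of $c(\beta)$.
\end{remark}

\section{The Poincar\'e inequality and reduction of the main result to an $H^2$ estimate}\label{s:red}

We write $\partial_k=\partial/\partial z_k$ and $\db_k=\partial/\partial\bar z_k$. The complex forces and their derivatives are
\[
\ph_k=\partial_kU=\bar z_k-\frac\beta2\sum_{l\ne k}\frac1{z_{kl}},\qquad S_{kl}=\partial_l\ph_k .
\]
On $\OO$ we have $\db_l\ph_k=\delta_{kl}$. Moreover $S_{kl}=-\frac\beta2z_{kl}^{-2}$ for $k\ne l$, and $S_{kk}=-\sum_{l\neq k}S_{kl}$.

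\subsection{The Poincar\'e inequality}
We use H\"ormander's theorem with its sharp constant \cite{Hor,Dem}. Suppose that $\Omega\subset\CC^N$ is pseudoconvex and that $U\in C^\infty(\Omega)$ satisfies $(\partial_k\db_lU)\ge I$. Then every $\db$-closed $(0,1)$-form $\alpha\in L^2(e^{-U})$ equals $\db h$ for some $h$ with $\|h\|\le\|\alpha\|$. The idea of combining a $\db$-estimate with a holomorphic projection comes from the case $\beta=2$; see \cite{Cha}. Here we apply the estimate on $\OO$ itself, so that no determinantal structure is needed.

\begin{proof}[Proof of Theorem~\ref{t:PI}]
Let $u$ be a centered element of $\Co+\RR$. Let $h$ be its orthogonal projection onto the functions in $L^2(\nu)$ that are holomorphic on $\OO$. The set $\OO$ is a complement of hyperplanes, hence pseudoconvex. Therefore
\[
\|u\|^2-\|h\|^2=\|u-h\|^2\le\|\db u\|^2=\tfrac14\|\nabla u\|^2 .
\]

The function $h$ is symmetric and has mean zero. Near a point where only $z_{12}$ vanishes, expand $h$ in a Laurent series in $z_{12}$, keeping $z_1+z_2$ and the other particles fixed. Square integrability against $|z_{12}|^\beta$ allows the power $z_{12}^{-n}$ only if $2n<2+\beta$. Since $\beta\le2$, this leaves at most a simple pole, which symmetry excludes. The remaining singular set has codimension two, so $h$ is entire.

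The measure $\nu$ is invariant under $z\mapsto e^{i\theta}z$. Hence $h(0)=\int h\,d\nu=0$ and $\int h^2d\nu=h(0)^2=0$, which gives $\|\re h\|^2=\|h\|^2/2$. Since $u$ is real,
\[
\|h\|^2=\langle u,\re h\rangle\le\|u\|\,\|h\|/\sqrt2 .
\]
Thus $\|h\|^2\le\|u\|^2/2$, and so $2\|u\|^2\le\|\nabla u\|^2$. Conversely, $u=\re\sum_kz_k$ satisfies $\K u=2u$. Truncating this function shows that $\lambda_N\le2$, for every $\beta$.
\end{proof}

\subsection{The modified $L^2$ functional}
The next lemma is proved in the Appendix.

\begin{lemma}\label{l:core}
The operator $\K$ is essentially self-adjoint on $\Co$ in the symmetric subspace of $L^2(\nu)$.
\end{lemma}

Theorem~\ref{t:H2} therefore extends to the whole domain of $\K$. The following argument is that of \cite{DMS}; see also \cite{FLL}.

\begin{proof}[Proof of Theorem~\ref{t:equiv}, given Theorem~\ref{t:H2}]
By density, let $f$ be symmetric, of mean zero, and equal to a constant plus a function in $C_c^\infty(\OO\times\RR^{2N})$. Let $\Pi$ denote averaging in $v$, and set
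\[
f_t=P_tf,\qquad \bar f=\Pi f_t,\qquad J=\Pi(vf_t),\qquad p=\|f_t-\bar f\|\ge\|J\| .
\]
It\^o's isometry and the Gaussian Poincar\'e inequality give $\frac d{dt}\|f_t\|^2\le-2\gamma p^2$. For $u\in\Co$, It\^o's formula shows that $u$ and $v\cdot\nabla u$ lie in the domain of $L^*$. Testing against them yields
\begin{align}
\langle\partial_t\bar f,u\rangle&=-\langle J,\nabla u\rangle,\label{e:m0}\\
\langle\partial_tJ,\nabla u\rangle&=\langle\bar f,\K u\rangle-\langle f_t-\bar f,(v\otimes v-I):\nabla^2u\rangle-\gamma\langle J,\nabla u\rangle.\label{e:m1}
\end{align}
Both identities extend to the domain of $\K$.

Take $u=(1+\K)^{-1}\bar f$, and put $I=\langle J,\nabla u\rangle$. Then $|I|\le\|f_t\|^2/2$. Since $\lambda_N\le2$,
\[
G:=\langle\bar f,\K u\rangle=\|\K u\|^2+\|\nabla u\|^2\ge\tfrac13\lambda_N\|\bar f\|^2 .
\]
Testing \eqref{e:m0} with $\partial_tu$ gives $\|\nabla\partial_tu\|\le p$. The norm of $(v\otimes v-I):\nabla^2u$ is $\sqrt2\|\nabla^2u\|$, which is at most $C\sqrt G$ by Theorem~\ref{t:H2}. Hence \eqref{e:m1} implies
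\[
\frac{dI}{dt}\ge G-(C+\gamma)p\sqrt G-p^2\ge\frac G2-C(1+\gamma^2)p^2 .
\]
With $\epsilon=c\gamma/(1+\gamma^2)$ and $c$ small, we find
\[
\frac d{dt}\big(\|f_t\|^2-\epsilon I\big)\le-\gamma p^2-\frac\epsilon2G\le-\frac{\epsilon\lambda_N}6\|f_t\|^2 .
\]
The functional on the left lies between $\frac34\|f_t\|^2$ and $\frac54\|f_t\|^2$. Gronwall's inequality gives the lower bound on $\sigma_N$.

For the upper bound, take $f=u-\nu(u)$ with $u\in\Co$. Identity \eqref{e:m0} and the bound $2\gamma\int_0^\infty p^2dt\le\|f\|^2$ extend to this $f$ by approximation. They give
\[
\langle P_tf,f\rangle\ge\|f\|^2-\sqrt{t/(2\gamma)}\,\|f\|\,\|\nabla u\| .
\]
At $t=(\log4)/\sigma_N$ the left side is at most $\|f\|^2/2$. Hence $\sigma_N\le(2\log4)\lambda_N/\gamma$.
\end{proof}

\section{Local quantities and a complex Bochner identity}\label{s:boch}

\subsection{The basic idea}
Fix $u\in\Co$ and put $\D=\|\nabla^2u\|^2$. Bochner's formula reads
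\begin{equation}\label{e:boch}
\|\K u\|^2=\D+\int\nabla^2U[\nabla u,\nabla u]\,d\nu .
\end{equation}
All integrations by parts below are legitimate, because $|z_{kl}|^{-2}$ is locally $\nu$-integrable and the boundary terms at distance $\epsilon$ from the collision set are $O_{N,u}(\epsilon^\beta)$.

Hardy's inequality bounds the last term of \eqref{e:boch} by a multiple of $\D$, plus lower-order terms. That multiple is not small, and we need a bound of the following stronger kind.

\begin{definition}
A nonnegative quantity $X=X(u)$ is \emph{absorbable} if for each $\epsilon>0$ there is $C_\epsilon$, independent of $N$ and $u$, such that
\[
X\le\epsilon\D+C_\epsilon\big(\|\K u\|^2+\|\nabla u\|^2\big).
\]
\end{definition}

We will treat in turn the far field, clusters of three or more close particles, and isolated pairs.

\subsection{Local quantities}
Let $\jb x=(1+|x|^2)^{1/2}$ and $\omega(x)=e^{-\jb x}$, and put $\eta=\omega*\omega/(\omega*\omega)(0)$. Then
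\[
0\le1-\eta\lesssim|x|^2,\qquad|\nabla\eta|+|\nabla^2\eta|\lesssim\eta\lesssim e^{-|x|/2}.
\]
We write $\eta_{kl}=\eta(z_{kl})$. Fix a smooth radial function $0\le\chi_0\le1$ equal to $1$ on $\{|x|\le1\}$ and to $0$ on $\{|x|\ge2\}$. Fix also a Lipschitz function $0\le\vartheta\le1$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$.

Let $r_k=\min_{l\ne k}|z_{kl}|$. For a center $x\in\CC$, put $\omega_k=\omega(z_k-x)$ and
\begin{gather*}
F(x)=\sum_k\omega_kr_k^{-2},\qquad m(x)=\max_k\omega_kr_k^{-2},\qquad w(x)=\sum_k\omega_k|\ph_k|^2,\\
\tau(x)=1+\Big|\sum_k\frac{1-\chi_0(z_k-x)}{(z_k-x)^2}\Big|+\sum_k\jb{z_k-x}^{-3}.
\end{gather*}
Let $m_3(x)$ be the third largest of the numbers $\omega_kr_k^{-2}$, with $m_3=0$ if $N=2$. Thus $F$, $m$ and $m_3$ measure crowding near $x$, $w$ measures the forces there, and $\tau$ measures the far field.

The gradient of $(1-\chi_0(x))x^{-2}$ is $O(\jb x^{-3})$. Consequently
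\begin{equation}\label{e:tau}
\tau(x')\lesssim\jb{x-x'}^4\tau(x),\qquad
\sup_{|x'-x|\le1/2}\Big|\sum_{|z_l-x|>1}\frac1{(z_l-x')^2}\Big|\lesssim\tau(x).
\end{equation}
The discs $B(z_k,r_k/2)$ are disjoint. So if a set $I$ of particles lies in a disc of radius $\rho$ and $r_k\lesssim\rho$ for $k\in I$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:pack}
|I|\lesssim\rho\Big(\sum_{k\in I}r_k^{-2}\Big)^{1/2}.
\end{equation}

It is convenient to work with Lebesgue measure. Define
\[
g_k=e^{-U/2}\,\db_ku,\qquad|g|_x^2=\sum_k\omega_k|g_k|^2,\qquad[W]=\int_\CC\int_{\CC^N}W(x)\,|g|^2_x\,dz\,dx .
\]
If $W_k\lesssim W(x)$ whenever $|x-z_k|\le1$, then $\sum_k\int W_k|g_k|^2dz\lesssim[W]$. Also, $[w]$ is a constant multiple of $\sum_{k,l}\int\eta_{kl}|\ph_l|^2|g_k|^2dz$. The following Hardy inequalities are proved in the Appendix.

\begin{lemma}\label{l:hardy}
\textup{(i)} Fix all particles except $z_k$. Let $G$ be a compactly supported function of $z_k$, locally Lipschitz away from the other particles, such that $G/r_k^{\beta/2}$ and $\nabla G/r_k^{\beta/2-1}$ are bounded. Then
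\[
\int r_k^{-2}|G|^2dz_k\lesssim\int|\nabla G|^2+(1+|\ph_k|^2)|G|^2\,dz_k .
\]
\textup{(ii)} We have $[F+w]\lesssim\D+\|\nabla u\|^2$, and $[\tau]$ is absorbable.
\end{lemma}

The off-diagonal far part of the Hessian is almost positive. For all vectors $\xi_k\in\RR^2$,
\begin{equation}\label{e:PD}
-\sum_{k\ne l}(1-\eta_{kl})\nabla^2V(z_{kl})[\xi_k,\xi_l]\ge-C\sum_k\tau(z_k)|\xi_k|^2 .
\end{equation}
To see this, let $V_1$ be the convolution of $V$ with a standard Gaussian. The kernel $-\nabla^2V_1$ is bounded and positive definite, since its Fourier transform is a positive multiple of $e^{-|p|^2/2}\,p\otimes p/|p|^2$. It differs from $-(1-\eta)\nabla^2V$ by $O(e^{-|x|/2})$, and \eqref{e:PD} follows.

\subsection{The complex Bochner identity}
Define
\[
M_{kl}=\partial_kg_l-\tfrac12\bar\ph_l\bar g_k,\qquad A_{kl}=\bar\ph_kg_l-\bar\ph_lg_k .
\]
Since $u$ is real, direct computation gives
\begin{equation}\label{e:rel}
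M_{kl}=\overline{M_{lk}},\qquad\db_lg_k-\db_kg_l=\tfrac12A_{kl},\qquad e^{-U/2}\K_ku=-4M_{kk}.
\end{equation}
The next result is a localized version of the K\"ahler identities for Witten Laplacians with a holomorphic superpotential \cite{CV}. Its point is that the singular Hessian does not appear in it.

\begin{proposition}\label{p:kahler}
The quantity $\E=\sum_{k,l}\int\eta_{kl}\big(|M_{kl}|^2+|A_{kl}|^2\big)dz$ is absorbable.
\end{proposition}

\begin{proof}
For $k\ne l$ put
\[
R_{kl}=\int\eta_{kl}(|g_k|+|g_l|)\Big(|g_k|+|g_l|+|\ph_k||g_l|+|\ph_l||g_k|+e^{-U/2}|\nabla_k\nabla_lu|\Big)dz .
\]
By Young's inequality, $\sum R_{kl}\le\epsilon(\D+[w])+C_\epsilon[\tau]$. This sum is therefore absorbable. We write $X\equiv Y$ if $\int\eta_{kl}(X-Y)\,dz=O(R_{kl})$.

For $s=\eta_{kl}$ or $s=1-\eta_{kl}$, integrating by parts in $z_k$ and then in $z_l$ gives
\begin{equation}\label{e:pair}
\int s\,\K_ku\,\K_lu\,d\nu=\int s\Big(|\nabla_k\nabla_lu|^2-\nabla^2V(z_{kl})[\nabla_ku,\nabla_lu]\Big)d\nu+O(R_{kl}).
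\end{equation}
For $s=1-\eta_{kl}$, the sum of \eqref{e:pair} over $k\ne l$ is at least $-C[\tau]-C\sum R_{kl}$, by \eqref{e:PD}.

Now take $s=\eta_{kl}$. We have
\[
e^{-U}|\nabla_k\nabla_lu|^2=4\big|\nabla_kg_l+\tfrac12g_l\nabla_kU\big|^2\equiv16|\partial_kg_l|^2+4|\ph_k|^2|g_l|^2 .
\]
The Hessian term in \eqref{e:pair}, multiplied by $e^{-U}$, equals $8\re(S_{kl}g_kg_l)$. Hence
\begin{equation}\label{e:k1}
M_{kk}M_{ll}\equiv|\partial_kg_l|^2+\tfrac14|\ph_k|^2|g_l|^2+\tfrac12\re(S_{kl}g_kg_l).
\end{equation}
The first two relations in \eqref{e:rel} can be written as
\begin{gather*}
\partial_kg_k-\db_k\bar g_k=\tfrac12(\bar\ph_k\bar g_k-\ph_kg_k),\qquad
\db_lg_k-\db_kg_l=\tfrac12A_{kl},\\
\db_l\bar g_k=\partial_kg_l-\tfrac12\bar\ph_l\bar g_k+\tfrac12\ph_kg_l .
\end{gather*}
Expanding and substituting them, we obtain the pointwise identity
\begin{multline*}
\partial_k(\ph_lg_lg_k)-\db_k(\ph_lg_l\bar g_k)+\db_l(\ph_l|g_k|^2)\\
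=S_{kl}g_kg_l+2\ph_lg_k\partial_kg_l+\ph_l\bar g_kA_{kl}+|g_k|^2 .
\end{multline*}
Its left side is $\equiv0$. We use it to eliminate $S_{kl}$ from \eqref{e:k1}, which gives
\[
M_{kk}M_{ll}\equiv|M_{kl}|^2+\tfrac14\big(|\ph_k|^2|g_l|^2-|\ph_l|^2|g_k|^2\big)-\tfrac12\re(\ph_l\bar g_kA_{kl}).
\]
Averaging with the same formula for $(l,k)$ yields
\[
M_{kk}M_{ll}\equiv|M_{kl}|^2+\tfrac14|A_{kl}|^2 .
\]
Finally, $\|\K u\|^2=16\sum_{k,l}\int M_{kk}M_{ll}\,dz$. Splitting $1=\eta_{kl}+(1-\eta_{kl})$, we conclude that $\E\lesssim\|\K u\|^2+[\tau]+\sum R_{kl}$.
\end{proof}

\section{Proof of the $H^2$ estimate}\label{s:H2}

\subsection{Three close particles}
Control of $A$ means that $(g_k)$ is locally almost a multiple of $(\bar\ph_k)$. To make use of this, we must know that the forces are not all small. The following lemma is proved in the Appendix.

\begin{lemma}\label{l:force}
There is $c>0$ with the following property. For each $\Lambda\ge2$ there is $K=K(\Lambda)\ge1$ such that
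\[
F(x)\le\Lambda m(x)\ \text{ and }\ m(x)\ge K\tau(x)\quad\Longrightarrow\quad F(x)w(x)\ge c\,m(x)^2 .
\]
\end{lemma}

\begin{proposition}\label{p:three}
The quantity $[m_3]$ is absorbable.
\end{proposition}

\begin{proof}
Fix $x$ and drop it from the notation. Let $\Lambda$ be large, let $K=K(\Lambda)$, and put
\[
\Omega=\{F\le\Lambda m,\ m\ge K\tau\},\qquad e=\sum_{j,k}\omega_j\omega_k\big(|M_{jk}|^2+|A_{jk}|^2\big).
\]
The integral $\iint e\,dz\,dx$ is a constant multiple of $\E$. On $\Omega$, Lemma~\ref{l:force} gives $1\le\tau\le m\le F\le C_\Lambda w$.

\emph{Step 1: an equation for the multiple.} On $\Omega$ define
\[
\zeta=\frac1w\sum_k\omega_k\ph_kg_k,\qquad g_k^\perp=g_k-\zeta\bar\ph_k,\qquad|g^\perp|^2=\sum_k\omega_k|g^\perp_k|^2 .
\]
Lagrange's identity gives
\begin{equation}\label{e:lag}
|g|^2=w|\zeta|^2+|g^\perp|^2,\qquad|g^\perp|^2=\frac1{2w}\sum_{j,k}\omega_j\omega_k|A_{jk}|^2\le\frac ew .
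\end{equation}
We differentiate $w\zeta$, using $\partial_jg_k=M_{jk}+\frac12\bar\ph_k\bar g_j$ and $\partial_j\bar\ph_k=\delta_{jk}$. The result is $\partial_j\zeta-\frac12\ph_j\bar\zeta=b_j$, where
\[
b_j=\frac12\overline{g_j^\perp}+\frac1w\Big(\sum_k\omega_k\ph_kM_{jk}+\sum_k\omega_kS_{jk}g^\perp_k+(\partial_j\omega_j)\ph_jg_j^\perp-\zeta\omega_j\ph_j\Big).
\]
The absolute row sums of the symmetric matrix $(\sqrt{\omega_j\omega_k}\,S_{jk})$ are $O(F+\tau)$. Indeed, the indices $k\ne j$ with $|z_{jk}|\le1$ contribute $O(F)$, since $|z_{jk}|\ge r_k$. The other off-diagonal entries contribute $O(\sum_k\sqrt{\omega_k})=O(\tau)$. The diagonal entry is $O(F+\tau)$ by \eqref{e:tau}. Schur's test and \eqref{e:lag} now give, on $\Omega$,
\begin{equation}\label{e:b}
m\sum_j\omega_j|b_j|^2\le C_\Lambda\frac mw\big(e+|\zeta|^2\big)\le C_\Lambda\big(e+|g|^2\big).
\end{equation}

\emph{Step 2: a cutoff.} Let
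\[
\chi=\vartheta\Big(\frac{\log(F/m)}{\log\Lambda}\Big)\,\vartheta\Big(\frac{K\tau}m\Big).
\]
This function vanishes outside $\Omega$. It equals $1$ where $F\le\sqrt\Lambda\,m$ and $m\ge2K\tau$. Almost everywhere, a particle $j$ is the nearest neighbor of at most six particles $k$, and for these $\omega_jr_k^{-2}\le m$. It follows that on $\Omega$,
\[
\sum_j\omega_j\big(|\nabla_j\log F|^2+|\nabla_j\log m|^2+|\nabla_j\log\tau|^2\big)\lesssim m .
\]
Therefore
\begin{equation}\label{e:chi}
\sum_j\omega_j|\nabla_j\chi|^2\lesssim\Big(\frac m{\log^2\Lambda}+K\tau\Big)\mathbf 1_\Omega .
\end{equation}

\emph{Step 3: a one-particle estimate.} For $G$ as in Lemma~\ref{l:hardy}(i), with $k=j$, integration by parts and the identity $\partial_j\bar\ph_j=1$ give
\[
\int\big|\partial_jG-\tfrac12\ph_j\bar G\big|^2dz_j=\int\tfrac14|\nabla G|^2+\tfrac14|\ph_j|^2|G|^2+\tfrac12\re G^2\,dz_j .
\]
Take $G=\sqrt{\omega_j}\,\chi\zeta$. Lemma~\ref{l:hardy}(i) yields
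\[
\int\omega_jr_j^{-2}\chi^2|\zeta|^2dz_j\lesssim\int\omega_j\Big(\chi^2|b_j|^2+\big(|\nabla_j\chi|^2+\chi^2\big)|\zeta|^2\Big)dz_j .
\]
Let $m^{(j)}\le m$ be the value of $m$ for the configuration with particle $j$ removed, with $m^{(j)}=0$ if $N=2$. This number does not depend on $z_j$. We may therefore multiply the last inequality by $m^{(j)}$, integrate over the other particles and sum over $j$.

Suppose that $m$ is attained at $k$, and let $l$ be a nearest neighbor of $k$. If $N\ge3$, some $j\notin\{k,l\}$ satisfies $\omega_jr_j^{-2}\ge m_3$, and for this $j$ we have $m^{(j)}=m$. Hence $\sum_jm^{(j)}\omega_jr_j^{-2}\ge m\,m_3$.

For the right side we use \eqref{e:b}, \eqref{e:chi} and $\sum_j\omega_j\lesssim\tau$. We also use $|\zeta|^2\le|g|^2/w\lesssim F|g|^2/m^2$, which is Lemma~\ref{l:force} with a constant independent of $\Lambda$. We obtain
\begin{equation}\label{e:car}
\int m\,m_3\chi^2|\zeta|^2dz\le\frac C{\log^2\Lambda}\int F|g|^2dz+C_\Lambda\int e+\tau|g|^2\,dz .
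\end{equation}

\emph{Step 4: conclusion.} Let $1\le\Lambda_0\le\sqrt\Lambda$. If $F+w>\Lambda_0m$ or $m<2K\tau$, then $m_3\le(F+w)/\Lambda_0+2K\tau$. Otherwise $\chi=1$, and \eqref{e:lag} gives $m_3|g|^2\le\Lambda_0m\,m_3|\zeta|^2+C_\Lambda e$. Integrating in $z$ and $x$ and using \eqref{e:car}, we find
\[
[m_3]\le\Big(\frac1{\Lambda_0}+\frac{C\Lambda_0}{\log^2\Lambda}\Big)[F+w]+C_\Lambda\big(\E+[\tau]\big).
\]
With $\Lambda_0=\log\Lambda$, the first coefficient tends to zero as $\Lambda\to\infty$. Lemma~\ref{l:hardy}(ii) and Proposition~\ref{p:kahler} complete the proof.
\end{proof}

\subsection{Isolated pairs}
Two isolated particles can be handled by separation of variables.

\begin{lemma}\label{l:two}
There is $\delta_0>0$ with the following property. Let $h$ and $\psi$ be smooth even functions on $\{|y|\le d\}\subset\CC$, with $|\nabla^2\psi|\le\delta_0d^{-2}$. Put $W=\psi-\beta\log|y|$. Then
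\[
\int_{|y|\le d/2}\frac{|\nabla h|^2}{|y|^2}e^{-W}\lesssim\int_{|y|\le d}|\Delta h-\nabla W\cdot\nabla h|^2e^{-W}+\int_{d/2<|y|\le d}\frac{|\nabla h|^2}{|y|^2}e^{-W}.
\]
\end{lemma}

\begin{proof}
Let $\Delta_\beta=\Delta+\beta|y|^{-2}y\cdot\nabla$. We first show that for even $h\in C_c^\infty(\CC)$,
\begin{equation}\label{e:model}
\int|\nabla h|^2|y|^{\beta-2}\lesssim\int|\Delta_\beta h|^2|y|^\beta .
\end{equation}
Write $y=e^{s+i\theta}$ and expand $h=\sum_nh_n(s)e^{in\theta}$, where $n$ is even. Then \eqref{e:model} compares $(\partial_sh_n,nh_n)$ with $(\partial_s^2+\beta\partial_s-n^2)h_n$ in $L^2(e^{(\beta-2)s}ds)$. By Plancherel's theorem, $\partial_s$ acts on this space as multiplication by $\varsigma=1-\frac\beta2+i\xi$, $\xi\in\RR$. For $|n|\ge2$,
\[
|\varsigma^2+\beta\varsigma-n^2|\ge\xi^2+n^2-1+\tfrac14\beta^2\gtrsim|\varsigma|+|n| .
\]
For $n=0$, apply the bound $|\varsigma+\beta|\ge1$ to $\partial_sh_0$. This proves \eqref{e:model}.

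In general we may scale to $d=1$. Then $\psi$ has bounded oscillation and $|\nabla\psi|\le\delta_0|y|$. Apply \eqref{e:model} to $\chi_0(2y)(h-\bar h)$, where $\bar h$ is the mean of $h$ on the annulus $\{1/2<|y|\le1\}$. The terms containing derivatives of the cutoff are controlled by the Poincar\'e inequality on the annulus. On the inner disc, the term $\nabla\psi\cdot\nabla h$ is absorbed into the left side if $\delta_0$ is small.
\end{proof}

\begin{proposition}\label{p:near}
The quantity $Q=\sum_{k<l}\int\eta_{kl}|z_{kl}|^{-2}|g_k-g_l|^2dz$ is absorbable.
\end{proposition}

\begin{proof}
Pairs with $|z_{kl}|>1$ contribute $O([\tau])$. For any pair $\{k,l\}$, let $x_{kl}$ be its midpoint, and let $\tau^{kl}$ denote $\tau$ computed without $k$ and $l$. For a small constant $\delta$, put
\[
s_{kl}=\tau^{kl}(x_{kl})+\sum_{j\ne k,l,\ |z_j-x_{kl}|\le1}|z_j-x_{kl}|^{-2},\qquad d_{kl}=\delta s_{kl}^{-1/2}.
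\]
Keep $x_{kl}$ and the other particles fixed, and use $y=z_{kl}$ as the variable. Then $d_{kl}$ is constant. The functions $u$ and $\psi=U+\beta\log|y|$ are even in $y$. By \eqref{e:tau}, $|\nabla_y^2\psi|\lesssim s_{kl}$ for $|y|\le d_{kl}$, so Lemma~\ref{l:two} applies if $\delta$ is small. In that lemma,
\[
e^{-U/2}|\nabla_yu|=|g_k-g_l|,\qquad e^{-U/2}(\Delta_yu-\nabla_yU\cdot\nabla_yu)=M_{kk}-M_{kl}-M_{lk}+M_{ll}.
\]
Each particle belongs to at most one pair with $|z_{kl}|\le d_{kl}$. Summing over pairs, we get
\[
Q\lesssim\E+[\tau]+\sum_k\int W_k|g_k|^2dz,\qquad W_k=\sum_{l:\ d_{kl}/2<|z_{kl}|\le1}|z_{kl}|^{-2}.
\]

Fix $k$, a nearest neighbor $l_0$ of $k$, and a center $x$ with $|x-z_k|\le1$. Put
\[
W_k'=\sum_{l\ne k,l_0,\ |z_{kl}|\le2}|z_{kl}|^{-2}.
\]
If $l_0$ occurs in $W_k$, then $|z_{kl_0}|^{-2}\lesssim s_{kl_0}\lesssim W'_k+\tau(x)$, because $|z_j-x_{kl_0}|\ge|z_{jk}|/2$ for all other $j$. Hence $W_k\lesssim W_k'+\tau(x)$.

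If $l$ occurs in $W'_k$, then $r_k$, $r_{l_0}$ and $r_l$ are all at most $|z_{kl}|$. Each term of $W_k'$ is therefore $O(m_3(x))$. By \eqref{e:pack}, the number of terms with $|z_{kl}|\le\rho$ is $O(\rho\sqrt{F(x)})$. Splitting the sum at $\rho=m_3^{-1/2}$ gives $W_k'\lesssim\sqrt{Fm_3}$. Thus
\[
Q\le\epsilon[F]+C_\epsilon[m_3]+C\big(\E+[\tau]\big)
\]
for every $\epsilon>0$, and $Q$ is absorbable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:H2}]
For $\xi=\nabla u$ we have
\[
\nabla^2U[\xi,\xi]=2|\xi|^2+\sum_{k<l}\nabla^2V(z_{kl})[\xi_k-\xi_l,\xi_k-\xi_l].
\]
Split each term of the sum according to $1=\eta_{kl}+(1-\eta_{kl})$. The near part has integral $O(Q)$. In the far part, the off-diagonal terms are bounded below by \eqref{e:PD}. The diagonal terms satisfy
\[
\Big|\sum_{l\ne k}(1-\eta_{kl})\nabla^2V(z_{kl})\Big|\lesssim\Big|\sum_{l\ne k}(1-\eta_{kl})z_{kl}^{-2}\Big|\lesssim\tau(z_k).
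\]
Hence \eqref{e:boch} gives $\D\le\|\K u\|^2+C(Q+[\tau])$. The right side is absorbable and $\D$ is finite, so the theorem follows.
\end{proof}

\appendix
\section{Technical estimates}

\subsection*{Hardy inequalities}
Part (i) of Lemma~\ref{l:hardy} combines an argument on circles, in the spirit of Laptev and Weidl \cite{LW}, with a summation device due to Wannebo \cite{Wan}.

\begin{proof}[Proof of Lemma~\ref{l:hardy}(i)]
Let $\rho_0=\min(1,\sqrt\beta/4)$ and $e(G)=|\nabla G|^2+|\ph_k|^2|G|^2$. Consider a circle of radius $s\le2\rho_0$ centered at another particle $z_l$ and meeting no particle. The mean of $z_{kl}\ph_k$ over this circle is $s^2-\beta n/2$, where $n\ge1$ is the number of particles inside. So the mean of $|\ph_k|^2$ is at least $\beta^2/(16s^2)$. It follows that $\min|G|^2\lesssim s\oint|\ph_k|^2|G|^2$ on the circle, and hence $\oint|G|^2\lesssim s^2\oint e(G)$. Integrating over $s\in[\rho,2\rho]$ and using the Poincar\'e inequality on the disc, we get
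\[
\int_{B(z_l,2\rho)}|G|^2\lesssim\rho^2\int_{B(z_l,2\rho)}e(G),\qquad\rho\le\rho_0 .
\]
Such discs cover $\{r_k\le\rho\}$ with bounded overlap, and they lie in $\{r_k\le2\rho\}$.

Put $\varrho=\min(r_k,\rho_0)$ and let $0<\kappa<1$. Multiply by $\rho^{-2-2\kappa}$ and sum over the discs and over $\rho=2^{-i}\rho_0$. This gives
\[
\int\varrho^{-2-2\kappa}|G|^2\lesssim\kappa^{-1}\int\varrho^{-2\kappa}e(G)+\int|G|^2 .
\]
Apply this to $\varrho^\kappa G$. The left side becomes $\int\varrho^{-2}|G|^2$, and the same integral appears on the right with a coefficient $O(\kappa)$. It is absorbed when $\kappa$ is small.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:hardy}(ii)]
Let $f$ be Lipschitz with compact support. With $G=fe^{-U/2}$ we have
\[
\int|\nabla_kf|^2d\nu=\int|\nabla_kG|^2+(|\ph_k|^2-2)|G|^2\,dz .
\]
Let $\theta\ge0$ be a bounded weight such that $\sqrt\theta$ is Lipschitz in $z_k$; it may depend measurably on the other particles. Replacing $f$ by $\sqrt\theta f$ and using part (i), we obtain
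\begin{equation}\label{e:H}
\int\theta\big(r_k^{-2}+|\ph_k|^2\big)|f|^2d\nu\lesssim\int\theta|\nabla_kf|^2+\big(\theta+|\nabla_k\sqrt\theta|^2\big)|f|^2\,d\nu .
\end{equation}

\emph{Step 1: the density.} For $R=1,2,4,\dots$ let
\[
\theta_k=\jb{(z_k-x)/R}^{-3},\qquad D_R=R^{-2}\sum_k\theta_k,\qquad D(x)=1+\sup_RD_R .
\]
Let $\delta\le1$. By packing, the particles with $r_k\ge\delta$ contribute $O(\delta^{-2})$ to $D_R$. So if $D_R\ge K:=C\delta^{-2}$, then $\sum_k\theta_kr_k^{-2}\ge\frac12\delta^{-2}R^2D_R$. Sum \eqref{e:H} over $k$, with $f$ replaced by $f\vartheta(K/D_R)$. The cutoff has bounded gradient, since $|\nabla D_R|^2\lesssim D_R$. For small $\delta$, the term $\sum_k\theta_k=R^2D_R$ on the right is absorbed, and
\[
\int_{\{D_R\ge2K\}}D_R|f|^2d\nu\lesssim\delta^2R^{-2}\big(\|\nabla f\|^2+\|f\|^2\big).
\]
Summing over $R$ gives $\int D(x)|f|^2d\nu\le C\delta^2\|\nabla f\|^2+C_\delta\|f\|^2$. Now take $f=\sqrt{\omega_i}\,\db_iu$, sum over $i$ and integrate over $x$. This shows that $[D]$ is absorbable. In the same way, \eqref{e:H} with $\theta=\omega_k$ gives $[F+w]\lesssim\D+[D]$. This proves the first assertion.

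\emph{Step 2: the far field.} Fix $i$ and $x$ with $|x-z_i|\le1$. Put
\[
y_k=z_k-z_i,\qquad I=\{k:|y_k|\ge2\},\qquad T=\sum_{k\in I}y_k^{-2}.
\]
Then $\tau(z_i)\lesssim|T|+D(x)$. We may assume that $I$ is nonempty. Let $Z=\sum_I|y_k|^{-4}$ and $p_k=|y_k|^{-4}/Z$. For $k\in I$,
\[
\frac{\ph_k-\ph_i}{y_k}=\frac{\bar y_k}{y_k}-\frac\beta{y_k^2}+\frac\beta2\sum_{l\ne i,k}\frac1{y_l(y_l-y_k)} .
\]
We average this identity with the weights $p_k$.

For $l\notin I$, one of $|y_l|$ and $|y_l-y_k|$ is at least $1$, and both are at least $r_l$. These terms therefore contribute at most $\sum_{l\notin I}r_l^{-1}\lesssim\sqrt{DF}$.

For $l\in I$ we write the summand as $y_l^{-2}+y_k/(y_l^2(y_l-y_k))$. The first part contributes $T+O(1)$. Let $h(y)=y^3/|y|^4$, so that $|h(y)-h(y')|\lesssim|y-y'|/(|y||y'|)$. After symmetrization, the second part contributes
\[
\frac1{2Z}\sum_{k\ne l\in I}\frac{h(y_k)-h(y_l)}{y_k^2y_l^2(y_l-y_k)}=O\Big(Z^{-1}\Big(\sum_I|y_k|^{-3}\Big)^2\Big)=O(D).
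\]
The last step uses $\sum_I|y_k|^{-3}\lesssim RZ+D/R$ with $R=\sqrt{D/Z}$. Altogether, for every $\epsilon>0$,
\begin{equation}\label{e:T}
\tau(z_i)\le\epsilon\Big(F(x)+w(x)+\sum_{k\in I}p_k|\ph_k|^2\Big)+C_\epsilon D(x).
\end{equation}

To bound the sum in \eqref{e:T}, apply \eqref{e:H} for $k\ne i$ with $f=\db_iu$ and
\[
\theta_k=(1-\chi_0(y_k))^2\,\frac{|y_k|^{-4}}{|y_k|^{-4}+\sum_{l\in I\setminus\{k\}}|y_l|^{-4}} .
\]
Here $\theta_k\le1$, $\theta_k=p_k$ for $k\in I$, and $\sum_k(\theta_k+|\nabla_k\sqrt{\theta_k}|^2)\lesssim D(x)$. Hence
\[
\sum_i\int\sum_{k\in I}p_k|\ph_k|^2|g_i|^2dz\lesssim\D+[D].
\]
By \eqref{e:tau}, $[\tau]\lesssim\sum_i\int\tau(z_i)|g_i|^2dz$. So \eqref{e:T} and Step 1 show that $[\tau]$ is absorbable.
\end{proof}

\subsection*{A lower bound on the forces}
The proof rests on a classical observation of Stieltjes: the polynomial vanishing at charges in equilibrium solves a second-order differential equation. We derive an approximate equation from a pointwise form of the Ward identity (compare \cite{AHM}).

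\begin{proof}[Proof of Lemma~\ref{l:force}]
Let $m=\omega_*r^{-2}$ be attained at the particle $z_*$, whose nearest neighbor is at distance $r$. Let $I$ be the set of particles within distance $1$ of $z_*$, and put
\[
y_k=(z_k-z_*)/r,\qquad\tilde r_k=r_k/r,\qquad\tilde\ph_k=r\ph_k,\qquad\Phi^2=\sum_I|\tilde\ph_k|^2 .
\]
Then $\tilde r_k\gtrsim1$ on $I$, and $\sum_I\tilde r_k^{-2}\lesssim F/m\le\Lambda$. By \eqref{e:tau}, $r^2\tau(z_*)\lesssim1/K$. Since $w\gtrsim m\Phi^2$, it suffices to prove that $\Phi^2\gtrsim m/F$.

\emph{Step 1: choice of a scale.} Let $n(R)$ be the number of $k\in I$ with $|y_k|\le R$, and let $a(R)=R\sum_I(R+|y_k|)^{-2}$. By \eqref{e:pack}, $n(R)\lesssim\sqrt\Lambda R$ for $R\ge1$. Moreover, the numbers $b_j=2^{-j}(n(2^{j+1})-n(2^j))$ satisfy $\sum_{j\ge0}b_j^2\lesssim\Lambda$. Since $a(2^i)\lesssim2^{-i}+\sum_j2^{-|i-j|}b_j$, we also have $\sum_{i\ge0}a(2^i)^2\lesssim\Lambda$.

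Fix a small constant $\delta$ and consider the scales $R=4^j$ with $2\le j\le J$. At most $C\Lambda/\delta^2$ of them have $a(R)>\delta$. At most $J/4+C\log\Lambda$ of them have $n(4R)>256\,n(R)$. So if $J=J(\Lambda)$ is large, one of these scales satisfies
\[
a(R)\le\delta,\qquad n(4R)\le256\,n(R).
\]
Choose $K$ so large that $4^{J+1}r\le1$ and $r^2\tau(z_*)\le\delta4^{-J}$.

\emph{Step 2: the Ward identity.} Let $B=\{k:|y_k|\le4R\}$, so that $|B|\lesssim\delta R$. By \eqref{e:tau} and the choice of $R$, the rescaled field of the trap and of the particles outside $B$ has gradient $O(\delta/R)$ on $\{|y|\le2R\}$. Let $E$ be its value at $0$. For any function $Y$ supported in $\{|y|\le2R\}$, with $Y_k=Y(y_k)$, we obtain
\begin{equation}\label{e:ward}
\sum_BY_k\tilde\ph_k=E\sum_BY_k-\frac\beta4\sum_{k\ne l\in B}\frac{Y_k-Y_l}{y_k-y_l}+O\Big(\frac\delta R\sum_B|y_k||Y_k|\Big).
\end{equation}
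First take $Y=\chi_0(y/R)$. The double sum is $O(|B|^2/R)=O(\delta n(R))$, and $\sum Y_k\ge n(R)$. Hence $|E|\lesssim\Phi+\delta$.

Since the particles are separated, there is $s\in[2,3]$ such that the circle $\{|q|=s\}$ stays at distance $\gtrsim1$ from all the $y_k$. For $q$ on this circle take $Y=\chi_0(y/R)/(q-y)$. This differs from $1/(q-y)$ by a function of size $O(R^{-1})$ with Lipschitz constant $O(R^{-2})$. Let $P(q)=\prod_B(q-y_k)$. Then
\[
\frac{P'}P=\sum_B\frac1{q-y_k},\qquad\frac{P''}P=\sum_{k\ne l\in B}\frac1{(q-y_k)(q-y_l)} .
\]
Also $\sum|Y_k|^2\lesssim1+\sum_I\tilde r_k^{-2}\lesssim F/m$. Thus \eqref{e:ward} gives
\[
\Big|P''-\frac{4E}\beta P'\Big|\lesssim\big(\Phi\sqrt{F/m}+\delta\big)|P|\qquad\text{on }\{|q|=s\}.
\]

\emph{Step 3: conclusion.} The polynomial $P$ vanishes at $0$ and at a point of modulus $1$. So $P'$ has mean zero on the segment between these points. On the disc $\{|q|\le s\}$ we therefore have $\sup|P|\le3\sup|P'|\le12\sup|P''|$. The maximum principle now yields
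\[
1\lesssim|E|+\Phi\sqrt{F/m}+\delta\lesssim\Phi\sqrt{F/m}+\delta,
\]
with constants independent of $\Lambda$ and $\delta$. Taking $\delta$ small finishes the proof.
\end{proof}

\subsection*{Essential self-adjointness}

\begin{proof}[Proof of Lemma~\ref{l:core}]
In this proof constants may depend on $N$. For $u\in\Co$, symmetry gives $|\nabla_ku-\nabla_lu|\lesssim|z_{kl}|\sup|\nabla^2u|$, so $\K u$ is bounded. Let $h\in L^2(\nu)$ be real, symmetric and orthogonal to $(1+\K)\Co$. We must show that $h=0$. Let $\Sigma$ be the set where at least two of the $z_{kl}$, $k<l$, vanish.

We first claim that $h\in H^1_{\rm loc}(\nu)$ outside $\Sigma$. On $\OO$ this is elliptic regularity. Near a point where only $z_{12}$ vanishes, use orthonormal coordinates $(y,y')$ with $y$ proportional to $z_{12}$. Then $\nu$ is a smooth positive multiple of $|y|^\beta dy\,dy'$. The operator $\K$ is a smooth first-order perturbation of $\K^0=-\Delta_\beta-\Delta_{y'}$, where $\Delta_\beta$ acts on $y$ as in Lemma~\ref{l:two}.

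The smooth compactly supported functions that are even in $y$ form a core for $\K^0$ on even functions. To check this, separate variables. For an angular frequency $|n|\ge2$, the radial operator is a Bessel operator of order $\sqrt{n^2+\beta^2/4}\ge1$, so it is in the limit-point case at $0$. For $n=0$ it is diagonalized by a Hankel transform, which preserves the even Schwartz functions.

Let $\tilde h$ be the product of $h$, a smooth even cutoff with small support, and the density of $\nu$ with respect to $|y|^\beta dy\,dy'$. Any even test function with small support can be symmetrized to an element of $\Co$. The equation for $h$ thus gives $|\langle\tilde h,(1+\K^0)\psi\rangle|\lesssim\|\psi\|_{H^1}$ for all $\psi$ in the core. Hence $\tilde h\in H^1$, which proves the claim.

It follows that $|h|$ is a weak subsolution outside $\Sigma$. That is, $\langle|h|,(1+\K)\psi\rangle\le0$ for every $0\le\psi\in\Co$ vanishing near $\Sigma$. Take $\psi=\psi_\epsilon\,\chi_0(|z|/R)$. Here $\psi_\epsilon$ is a symmetric cutoff that vanishes near $\Sigma$, equals $1$ at distance at least $\epsilon$ from $\Sigma$, and has second derivatives $O(\epsilon^{-2})$. For fixed $R$, the $\epsilon$-neighborhood of $\Sigma$ in $\{|z|\le2R\}$ has measure $O(\epsilon^{4+2\beta})$. So $\K\psi\to\K\chi_0(|z|/R)$ in $L^2(\nu)$ as $\epsilon\to0$. The limit is bounded uniformly in $R\ge1$ and is supported in $\{|z|\ge R\}$, so it tends to zero as $R\to\infty$. We conclude that $\int|h|\,d\nu\le0$.
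\end{proof}

\begin{thebibliography}{99}
\bibitem{AHM} Y. Ameur, H. Hedenmalm and N. Makarov, \emph{Random normal matrices and Ward identities}, Ann. Probab. 43 (2015).
\bibitem{BGH} F. Baudoin, M. Gordina and D. P. Herzog, \emph{Gamma calculus beyond Villani and explicit convergence estimates for Langevin dynamics with singular potentials}, Arch. Ration. Mech. Anal. 241 (2021).
\bibitem{BM} S. Becker and A. Menegaki, \emph{Spectral gaps for mean-field Coulomb gases}, arXiv:2608.21215.
\bibitem{BCF} F. Bolley, D. Chafa\"i and J. Fontbona, \emph{Dynamics of a planar Coulomb gas}, Ann. Appl. Probab. 28 (2018).
\bibitem{CHSG} E. Camrud, D. P. Herzog, G. Stoltz and M. Gordina, \emph{Weighted $L^2$-contractivity of Langevin dynamics with singular potentials}, Nonlinearity 35 (2022).
\bibitem{CLW} Y. Cao, J. Lu and L. Wang, \emph{On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics}, Arch. Ration. Mech. Anal. 247 (2023).
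\bibitem{CV} S. Cecotti and C. Vafa, \emph{Topological--anti-topological fusion}, Nuclear Phys. B 367 (1991).
\bibitem{Cha} D. Chafa\"i, \emph{An optimal Poincar\'e inequality for the complex Ginibre log-gas}, preprint (2026).
\bibitem{CL} D. Chafa\"i and J. Lehec, \emph{On Poincar\'e and logarithmic Sobolev inequalities for a class of singular Gibbs measures}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2256 (2020).
\bibitem{CG} F. Conrad and M. Grothaus, \emph{Construction, ergodicity and rate of convergence of $N$-particle Langevin dynamics with singular potentials}, J. Evol. Equ. 10 (2010).
\bibitem{Dem} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982).
\bibitem{DMS} J. Dolbeault, C. Mouhot and C. Schmeiser, \emph{Hypocoercivity for linear kinetic equations conserving mass}, Trans. Amer. Math. Soc. 367 (2015).
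\bibitem{FLL} Z. Fan, B. Li and J. Lu, \emph{Sharp hypocoercive convergence estimates for underdamped Langevin dynamics via the modified $L^2$ method}, arXiv:2604.10068.
\bibitem{GLNW} A. Guillin, W. Liu, B. Nectoux and L. Wu, \emph{From one particle to $N$ particles: uniform transport-information and log-Sobolev inequalities for Coulomb gases on the torus}, arXiv:2610.35350.
\bibitem{GLWZ} A. Guillin, W. Liu, L. Wu and C. Zhang, \emph{The kinetic Fokker--Planck equation with mean field interaction}, J. Math. Pures Appl. 150 (2021).
\bibitem{HM} D. P. Herzog and J. C. Mattingly, \emph{Ergodicity and Lyapunov functions for Langevin dynamics with singular potentials}, Comm. Pure Appl. Math. 72 (2019).
\bibitem{Hor} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. 113 (1965).
\bibitem{LW} A. Laptev and T. Weidl, \emph{Hardy inequalities for magnetic Dirichlet forms}, Oper. Theory Adv. Appl. 108 (1999).
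\bibitem{LM} Y. Lu and J. C. Mattingly, \emph{Geometric ergodicity of Langevin dynamics with Coulomb interactions}, Nonlinearity 33 (2020).
\bibitem{Ros} M. Rosenzweig, \emph{Uniform logarithmic Sobolev inequalities for the 2D Coulomb gas at the diffusive temperature scale}, arXiv:2608.24863.
\bibitem{Suz} K. Suzuki, \emph{Spectral gap for unlabelled Ginibre interacting Brownian motion}, arXiv:2608.17437.
\bibitem{Vil} C. Villani, \emph{Hypocoercivity}, Mem. Amer. Math. Soc. 202 (2009).
\bibitem{Wan} A. Wannebo, \emph{Hardy inequalities}, Proc. Amer. Math. Soc. 109 (1990).
\end{thebibliography}

\end{document}
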